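\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{N-1}}

\begin{document}

\title{\bf Blow-up confined to a cone for a reaction-diffusion equation with strong weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the blow-up of compactly supported minimal solutions, with no symmetry assumption, to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad x\in\real^N,
$$
where $m>1$, $0<p<1$ and $\sigma>2(1-p)/(m-1)$. For $m+p\geq2$ we prove that all of them blow up at the self-similar rate, and that for $\sigma$ large they do so only at space infinity. Our main result is that, for $\sigma$ large, blow-up is \emph{directional}. If the initial condition is supported in a convex circular cone, then outside any slightly wider cone the solution stays bounded, with bounded support, up to the blow-up time. An arbitrarily small translation of a radially non-increasing initial condition likewise confines the blow-up to a thin cone. The known radial self-similar profiles therefore do not describe general solutions. We also prove, for any $\sigma$, that no radial profile with interface of Type I that vanishes at the origin can attract such off-center data. Finally, we settle a conjecture of Iagar and S\'anchez by showing that zero is the only solution when $m+p<2$.
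\end{abstract}

\section{Introduction}

This paper is concerned with how general solutions to the weighted reaction-diffusion equation
\begin{equation}\label{eq}
u_t=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,T), \quad N\geq1,
\end{equation}
become unbounded, in the range of exponents
\begin{equation}\label{range}
m>1, \qquad 0<p<1, \qquad \sigma>\frac{2(1-p)}{m-1}.
\end{equation}
The initial conditions are only assumed to satisfy
\begin{equation}\label{data}
u_0\in C(\real^N), \qquad u_0\geq0, \qquad u_0\not\equiv0, \qquad {\rm supp}\,u_0 \ \text{compact}.
\end{equation}

The equation without weight was analyzed by de Pablo and V\'azquez \cite{dPV90,dPV91}. Its bounded solutions are global. Since the reaction is not Lipschitz, the Cauchy problem may have many solutions, among which there is a minimal one. This solution has finite speed of propagation exactly when $m+p\geq2$.

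Iagar and S\'anchez \cite{IS} discovered that the weight produces finite time blow-up in the range \eqref{range}. For $N=1$ and $m+p>2$ they classified the self-similar solutions
\begin{equation}\label{SS}
(T-t)^{-\alpha}f(|x|(T-t)^{\beta}), \qquad \alpha=\frac{\sigma+2}{L}, \quad \beta=\frac{m-p}{L}, \quad L=\sigma(m-1)+2(p-1),
\end{equation}
whose profiles solve
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
They found two kinds of interface, called Type I and Type II. They also found that solutions with a Type I interface may blow up everywhere when $\sigma$ is small, and only at space infinity when $\sigma$ is large. The case $m+p=2$ is treated in \cite{IScrit}, higher dimensions in \cite{IMS1}, and the range $1\leq p<m$ in \cite{IS1,IS2,ILS}. The purpose of this program, as stated in \cite{IS}, is to find the blow-up rates, sets and patterns of general solutions. The radial profiles are the expected patterns.

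Much less is known about general solutions. For the weight $(1+|x|)^{\sigma}$ and $p<1$, local existence and non-uniqueness are proved in \cite{IMS2}, where finite time blow-up of the minimal solution is left open. For $1<p<m$ and radially symmetric data, Ferreira, Iagar and S\'anchez \cite{FIS} recently obtained the blow-up rates and a conditional result on blow-up sets. They leave open the determination of the blow-up set and of the asymptotic pattern. Directions of blow-up at infinity have been studied in \cite{GU,SU} for superlinear reactions and data without compact support, where the directions are encoded in the behavior of $u_0$ as $|x|\to\infty$.

\medskip

\noindent\textbf{Main results.} When $m+p\geq2$, we denote by $u$ the minimal solution with initial condition $u_0$ (see Section \ref{sec.min}). We let $T$ be the supremum of the times up to which $u$ is bounded and has bounded support, and we set
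$$
R(t)=\sup\{|x|:u(x,t)>0\}, \qquad \gamma=\frac{\alpha}{\beta}=\frac{\sigma+2}{m-p}.
$$
The conditions \eqref{range} and \eqref{data} are in force throughout. The first two results show that the radial self-similar solutions predict correctly the rates and, for $\sigma$ large, the blow-up set.

\begin{theorem}[Blow-up rates]\label{th.rates}
Let $m+p\geq2$. Then $0<T<\infty$. There are constants $c,C>0$, independent of $u_0$, such that for $t$ close to $T$
$$
c\leq(T-t)^{\alpha}\|u(t)\|_{\infty}\leq C, \qquad c\leq(T-t)^{\beta}R(t)\leq C.
$$
\end{theorem}

\begin{theorem}[Blow-up only at space infinity for $\sigma$ large]\label{th.inf}
Let $m+p\geq2$. There is $\sigma_1=\sigma_1(m,p,N)$ such that, for any $\sigma>\sigma_1$ and any $u_0$, there exists $r_0>0$ with
$$
u(x,t)\leq\max\{|x|,r_0\}^{\gamma}, \qquad (x,t)\in\real^N\times[0,T).
$$
\end{theorem}

The prediction fails for the pattern. The next definition describes the data for which we prove this.

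\begin{definition}\label{def}
We say that $u_0$ is \textbf{centered on} a compact set $K\subset\real^N$ if $u_0(x)\leq u_0(x')$ whenever $|x'-z|<|x-z|$ for all $z\in K$.
\end{definition}

Every initial condition is centered on its own support. A function which is radially non-increasing about a point $x_0$ is centered on $\{x_0\}$. We fix a unit vector $e$ and denote by $\theta(x)\in[0,\pi]$ the angle between $x\neq0$ and $e$. The following is the main result of the paper.

\begin{theorem}[Confinement of the blow-up to a cone]\label{th.cone}
Let $m+p\geq2$ and $0\leq\theta_0<\theta_1\leq\pi/2$. There is $\sigma_2=\sigma_2(m,p,N,\theta_0,\theta_1)\geq\sigma_1$ with the following property. If $\sigma>\sigma_2$ and $u_0$ is centered on a compact subset of $\{x\neq0:\theta(x)\leq\theta_0\}$, then there exists $r_*>0$ such that
$$
u(x,t)=0 \qquad \text{for} \quad |x|\geq r_*, \quad \theta(x)\geq\theta_1, \quad 0\leq t<T.
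$$
In particular, $u$ is bounded outside the cone $\{\theta(x)<\theta_1\}$ up to the time $T$.
\end{theorem}

\noindent\textbf{Remark.} The exponent $\sigma_2$ does not depend on $u_0$, and no smallness or regularity of $u_0$ is required. Taking $K={\rm supp}\,u_0$, the theorem covers \emph{all} data supported in the smaller cone. Taking $K=\{x_0\}$ and $\theta_0=0$, it shows that moving a radially non-increasing initial condition by any vector $x_0\neq0$, however short, confines the blow-up to a thin cone around $x_0$.

Such solutions stay far from every radial function in self-similar variables. Indeed, by Theorems \ref{th.rates} and \ref{th.inf} the maximum points $x(t)$ of $u(t)$ go to infinity and $(T-t)^{\alpha}u(x(t),t)\geq c$, whereas $u(-|x(t)|e,t)=0$ for $t$ close to $T$.

\medskip

The loss of symmetry is not limited to very large $\sigma$. By a \emph{Type I profile vanishing at the origin} we mean a continuous function $f\geq0$ on $[0,\infty)$ which is positive exactly on an interval $(0,\xi_0)$, solves \eqref{ODE} there, and satisfies
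\begin{equation}\label{typeI}
\lim_{\xi\to0}(f^m)'(\xi)=0, \qquad \lim_{\xi\nearrow\xi_0}\frac{m}{m-1}(f^{m-1})'(\xi)=-\beta\xi_0.
\end{equation}
For $m+p>2$, such profiles exist for a critical value $\sigma_*$ and for all large $\sigma$ \cite{IS,IMS1}. They include every Type I profile whose solution blows up only at space infinity.

\begin{theorem}[Instability of the radial profiles]\label{th.unst}
Let $m+p>2$, let $\sigma$ be any exponent as in \eqref{range}, and let $f$ be a Type I profile vanishing at the origin. There is $\delta>0$ such that, for any $u_0$ centered on a compact subset of $\{x\cdot e>0\}$,
$$
\limsup_{t\to T}\ \sup_{x\in\real^N}\left|(T-t)^{\alpha}u(x,t)-f(|x|(T-t)^{\beta})\right|\geq\delta.
$$
\end{theorem}

For $m+p<2$ it is shown in \cite{IS} that no self-similar solution exists, and it is conjectured there that no non-trivial solution exists at all. We prove this conjecture.

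\begin{theorem}[Non-existence for $m+p<2$]\label{th.non}
Let $m+p<2$ and $T>0$. The only continuous non-negative distributional solution to Eq. \eqref{eq} in $\real^N\times(0,T)$ is $u\equiv0$.
\end{theorem}

\noindent\textbf{The mechanism of confinement.} Suppose for a moment that $u_t\geq0$. For constants $\ell>0$ and $2m/(m-1)\leq\kappa\leq m\gamma$, the function $e^{-\kappa\ell/m}u(e^{\ell}x,t)$ is then a supersolution whose interface lags behind that of $u$. We compare $u$ in a direction far from $e$ with this contracted copy of $u$ in a direction closer to $e$, letting $\ell$ depend on the two directions, on $|x|$ and on $t$.

The variation of $\ell$ creates errors proportional to $u^{m-1}/|x|^2$, which is at most of order $\sigma^{-2}/(T-t)$. We pay for them by letting $\ell$ decay in time at the rate $\beta/(T-t)$, which is of order $\sigma^{-1}/(T-t)$. Since the interface moves outwards, a growth of $\ell$ in $|x|$ more than makes up for this decay. An arbitrarily small lag thus becomes a fixed fraction of $R(t)$. No regularity of the interface is needed.

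Several classical ideas enter the proofs. The reflection argument is the one used for the porous medium equation in \cite{CVW}, and the lower bound on $u_t$ comes from the scaling argument of B\'enilan and Crandall \cite{BC}. The two-point inequality is related to the gradient inequalities of Friedman and McLeod \cite{FM}, to Caffarelli's variable perturbations \cite{C} and to the two-point maximum principles of Andrews and Clutterbuck \cite{AC}. The proof of Theorem \ref{th.unst} is a variant of Kaplan's eigenfunction method \cite{K}.

\section{Minimal solutions. Spreading and reflection}\label{sec.min}

Solutions, subsolutions and supersolutions are continuous, non-negative and understood in the sense of distributions. We use the following standard facts \cite{DiB,V}. Solutions are classical where they are positive. Their positivity sets do not decrease in time. Bounded families of solutions are locally equicontinuous. If the reaction is Lipschitz in $u$, the comparison principle holds and the Cauchy problem with bounded continuous data is well posed.

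The pressure $v=\frac{m}{m-1}u^{m-1}$ satisfies, where it is positive,
\begin{equation}\label{press}
\mathcal{P}v:=v_t-(m-1)v\Delta v-|\nabla v|^2-\mu|x|^{\sigma}v^{\nu}=0, \qquad \nu=\frac{m+p-2}{m-1}<1,
\end{equation}
with $\mu=m((m-1)/m)^{\nu}$. We set $\varepsilon=1/\beta$ and $q=2(1-p)/(m-p)$, and record the identities
\begin{equation}\label{ident}
\begin{gathered}
\sigma=2(1-\nu)+(2-\nu)\varepsilon, \qquad q(2-\nu)=2(1-\nu),\\
(m-1)\gamma=2+\varepsilon, \qquad (1-p)\gamma=\sigma-\varepsilon, \qquad (m-1)\alpha=1+2\beta.
\end{gathered}
\end{equation}
Eq. \eqref{press} is invariant under time translations and under the scaling
\begin{equation}\label{scale}
v(x,t)\mapsto r^{-2-\varepsilon}v(rx,r^{-\varepsilon}t), \qquad r>0.
\end{equation}
Our compactly supported barriers have pressure $w_+$, where $w$ is smooth and $w_t\neq0$ on $\{w=0\}$. The flux $\nabla u^m$ then vanishes at the interface, so it suffices to check the sign of $\mathcal{P}w$ in $\{w>0\}$.

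Following \cite{dPV91,IMS2}, for $k\geq1$ let $u_k$ be the global solution to
\begin{equation}\label{approx}
\partial_tu_k=\Delta u_k^m+\min\{|x|,k\}^{\sigma}g_k(u_k), \qquad g_k(u)=\min\{u^p,ku\}, \qquad u_k(0)=u_0.
\end{equation}
The sequence $u_k$ is non-decreasing, and its limit $u$ is the \emph{minimal solution}. It solves \eqref{eq} on $(0,T)$. Every supersolution to \eqref{eq} is a supersolution to \eqref{approx}. Hence a supersolution lying above $u$ on the parabolic boundary of a cylinder lies above $u$ in the cylinder.

The first lemma says that a solution grows at a definite rate from any point where it is positive, no matter how small it is there. It is an explicit local version of the absolute minimal solution of \cite{dPV90}, and it holds for either sign of $m+p-2$.

\begin{lemma}[Spreading]\label{lem.spread}
There is $C_0=C_0(m,p,N)$ with the following property. Let $u$ be any solution to \eqref{eq} on $\real^N\times[t_0,t_0+t_1]$ such that $u(x_0,t_0)>0$, $x_0\neq0$. If $0<\eta\leq1/(\sigma+2)$ and $t_1\geq C_0\eta^q|x_0|^{-\varepsilon}$, then
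$$
v(x,t_0+t_1)\geq\frac{1}{2qt_1}\left(\eta^2|x_0|^2-|x-x_0|^2\right)_+.
$$
\end{lemma}

\begin{proof}
Let $n=2/q=(2-\nu)/(1-\nu)>1$, $\varrho=\eta|x_0|$ and
$$
w(x,t)=\frac{n}{4t}\left(\varrho^2(t/t_1)^n-|x-x_0|^2\right), \qquad 0<t\leq t_1.
$$
In $\{w>0\}$ we have $|x|^{\sigma}\geq(1-\eta)^{\sigma}|x_0|^{\sigma}\geq|x_0|^{\sigma}/3$ and
$$
w_t-(m-1)w\Delta w-|\nabla w|^2=\frac{Mw}{t}, \qquad M=n-1+\frac{(m-1)Nn}{2}.
$$
Since $(n-1)(1-\nu)=1$, we also have $w^{1-\nu}/t\leq(n\varrho^2/4)^{1-\nu}t_1^{\nu-2}$. By \eqref{ident}, for $C_0$ large the assumption on $t_1$ gives $Mw/t\leq\mu|x|^{\sigma}w^{\nu}$.

Fix $t'\in(0,t_1)$. For $k$ large, $w_+$ is therefore the pressure of a subsolution to the equation in \eqref{approx} on $[t',t_1]$. If $t'$ is small, then $w_+(\cdot,t')\leq v(\cdot,t_0)$ by continuity. Comparison gives $v(\cdot,t_0+t_1-t')\geq w_+(\cdot,t_1)$, and we let $t'\to0$.
\end{proof}

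\begin{lemma}[Reflection]\label{lem.refl}
Let $u_0$ be centered on $K$. If $|x|\leq|x'|$ and $|x'-z|<|x-z|$ for all $z\in K$, then $u_k(x,t)\leq u_k(x',t)$ for all $k$ and $t$. The same inequality holds for $u$.
\end{lemma}

\begin{proof}
Let $y\mapsto y'$ be the reflection that exchanges $x$ and $x'$, and let $H$ be the open half-space bounded by its mirror and containing $x$. The origin belongs to $\overline{H}$, and $K$ does not meet $\overline{H}$. Thus $|y|\leq|y'|$ and $u_0(y)\leq u_0(y')$ for $y\in H$. The function $u_k(y',t)$ is then a supersolution to \eqref{approx} in $H$ which equals $u_k$ on $\partial H$. The claim follows by comparison.
\end{proof}

\section{Blow-up rates. Proof of Theorem \ref{th.rates}}\label{sec.rates}

We assume $m+p\geq2$, that is $\nu\geq0$, until Section \ref{sec.non}.

\begin{proof}[Proof of Theorem \ref{th.rates}]
\textbf{Step 1. Upper bounds.} For $A>0$, the function
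\begin{equation}\label{super}
A\left(\varrho(t)^2-|x|^2\right)_+, \qquad \text{where} \quad \varrho'=2A\varrho+\frac{\mu}{2}A^{\nu-1}\varrho^{\sigma+2\nu-1},
\end{equation}
is the pressure of a supersolution as long as $\varrho$ is finite. Hence $T>0$.

Let $\eta_0=1/(\sigma+2)$. By Lemma \ref{lem.spread}, for every $r>0$,
\begin{equation}\label{dyadic}
\left|\{t\in[0,T):r<R(t)\leq(1+\eta_0)r\}\right|\leq C_0\eta_0^qr^{-\varepsilon}.
\end{equation}
Summing over a geometric sequence of radii, we get $T-t\leq ZR(t)^{-\varepsilon}$ with $Z$ as below. Thus $T<\infty$ and
\begin{equation}\label{rho}
R(t)\leq\rho(t):=\left(\frac{Z}{T-t}\right)^{\beta}, \quad 0\leq t<T, \qquad Z=\frac{C_0\eta_0^q}{1-(1+\eta_0)^{-\varepsilon}}.
\end{equation}
Comparison with functions of $t$ alone gives
$$
\|u(t)\|_{\infty}^{1-p}\leq\|u_0\|_{\infty}^{1-p}+(1-p)\int_0^tR(t')^{\sigma}\,dt'.
$$
We split the integral according to the radii $(1+\eta_0)^{-j}R(t)$, $j\geq0$. Using \eqref{dyadic} and $\sigma-\varepsilon=(1-p)\gamma>0$, we find
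\begin{equation}\label{height}
\|u(t)\|_{\infty}^{1-p}\leq\|u_0\|_{\infty}^{1-p}+CR(t)^{(1-p)\gamma}.
\end{equation}
If $R$ were bounded on $[0,T)$, then $u$ would be bounded too. The supersolution \eqref{super}, started close to $T$, would then contradict the definition of $T$. Hence $R(t)\to\infty$, and \eqref{height} gives
\begin{equation}\label{height2}
v(x,t)\leq C_1R(t)^{2+\varepsilon} \qquad \text{for $t$ close to $T$},
\end{equation}
with $C_1$ independent of $u_0$. Both upper bounds follow from \eqref{rho} and \eqref{height2}.

\medskip

\noindent\textbf{Step 2. Lower bound for the support.} Fix $t$ close to $T$, take it as the initial time and apply \eqref{scale} with $r=R(t)$. By \eqref{height2}, the new initial pressure lies below $C_1(4-|x|^2)_+$. By \eqref{super}, the rescaled solution stays bounded and compactly supported for a time $c>0$ independent of $u_0$. This means that $T-t\geq cR(t)^{-\varepsilon}$.

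\medskip

\noindent\textbf{Step 3. Lower bound for the height.} Let $\tau=T-t$ be small. By Step 2 there is $x_0$ with $u(x_0,t-\tau)>0$ and $|x_0|\geq c\tau^{-\beta}$. Lemma \ref{lem.spread} applies with $t_1=\tau$ and a small $\eta$ independent of $t$ and $u_0$. It gives $v(x_0,t)\geq c\tau^{-1-2\beta}=c\tau^{-(m-1)\alpha}$.
\end{proof}

\section{Blow-up at space infinity for $\sigma$ large. Proof of Theorem \ref{th.inf}}\label{sec.inf}

In this section all constants depend only on $m$, $p$, $N$, and \emph{not on $\sigma$}. From now on we write $\tau=T-t$. Since $\varepsilon\eta_0\to(m-1)/(m-p)$ as $\sigma\to\infty$, \eqref{rho} shows that for $\sigma$ large
\begin{equation}\label{Z}
\tau|x|^{\varepsilon}\leq Z\leq C\sigma^{-q} \qquad \text{wherever } u(x,t)>0.
\end{equation}
As $u^{m-1}\leq v$, Theorem \ref{th.inf} follows from the second estimate below.

\begin{proposition}\label{prop.bounds}
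There are $C_*$ and $\sigma_1$ such that, for any $\sigma>\sigma_1$, any $u_0$ and any $r_0$ sufficiently large (depending on $u_0$ and $\sigma$), we have in $\real^N\times[0,T)$
\begin{equation}\label{b1}
v(x,t)\leq\frac{C_*}{\sigma^2}\,\frac{|x|^2+r_0^2}{\tau},
\end{equation}
\begin{equation}\label{b2}
v(x,t)\leq\max\{|x|,r_0\}^{2+\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Both barriers $\overline{v}$ below are positive and of class $C^2$. At a first contact point with $v$, the solution is positive and hence classical. It thus suffices to check that $\mathcal{P}\overline{v}>0$ at the points where $u>0$. Set $A=C_*\sigma^{-2}$.

\medskip

\noindent\textbf{Step 1.} Let $\overline{v}=A(|x|^2+r_0^2)/\tau$, with $r_0$ so large that $\overline{v}>v$ at $t=0$ and $r_0^{\varepsilon}T\geq2$. Where $u>0$, \eqref{ident} and \eqref{Z} give
$$
\tau|x|^{\sigma}\overline{v}^{\,\nu-1}\leq A^{\nu-1}(\tau|x|^{\varepsilon})^{2-\nu}\leq CC_*^{\nu-1}.
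$$
At such points, therefore,
$$
\mathcal{P}\overline{v}\geq\frac{\overline{v}}{\tau}\left[1-(2N(m-1)+4)A-CC_*^{\nu-1}\right].
$$
This is positive if we first fix $C_*$ large and then take $\sigma$ large. This proves \eqref{b1}.

\medskip

\noindent\textbf{Step 2.} We use a localization barrier, in the spirit of \cite[Chapter 3]{SGKM}. Fix $r\geq r_0$ and apply \eqref{scale}. The rescaled pressure, still denoted by $v$, has blow-up time at least $2$ and satisfies $v\leq5A/\tau$ for $|x|\leq2$. We must show that $v\leq1$ for $|x|\leq1$.

Let $l=D/\sigma$ and $\tau_1=c_1\sigma^{-q}$, where $D$ is large and $c_1\leq1$ is small, and take $\sigma\geq D$. For $|x|\leq1+l$ and $0<\tau\leq\tau_1$ define
$$
d=\frac{(|x|-1)_+}{l}, \qquad \overline{v}=6A\left[\frac{d^3}{\tau}+\frac{2-\sqrt{\tau/\tau_1}}{\tau_1}\right], \qquad S=\frac{d^3}{\tau^2}+\frac{1}{\tau^{1/2}\tau_1^{3/2}}.
$$
Then $\overline{v}>v$ for $|x|=1+l$ and for $\tau=\tau_1$, and $\overline{v}_t\geq3AS$. Young's inequality gives $d/(\tau\tau_1)\leq S$. Since $d\leq1$,
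$$
(m-1)\overline{v}\Delta\overline{v}+|\nabla\overline{v}|^2\leq\frac{CA^2}{l^2}\left[\frac{d^4}{\tau^2}+\frac{d}{\tau\tau_1}\right]\leq\frac{CC_*}{D^2}AS\leq AS
$$
once $D$ is fixed large enough. Moreover, $|x|^{\sigma}\leq\exp(D)$ and $6A/\tau_1\leq\overline{v}\leq12A\tau_1S$. Hence
$$
\mu|x|^{\sigma}\overline{v}^{\,\nu}\leq CA^{\nu-1}\tau_1^{2-\nu}AS=CC_*^{\nu-1}c_1^{2-\nu}AS\leq AS
$$
once $c_1$ is fixed small enough. Thus $\mathcal{P}\overline{v}>0$, and $v\leq\overline{v}\leq12A/\tau_1$ for $|x|\leq1$ and $\tau\leq\tau_1$. For $\tau\geq\tau_1$ we already know that $v\leq5A/\tau_1$. Finally, $12A/\tau_1=C\sigma^{q-2}\leq1$ for $\sigma$ large, because $q\leq1$.
\end{proof}

\section{A two-point inequality}\label{sec.two}

Let $\theta_0$, $\theta_1$ be as in Theorem \ref{th.cone}, and let $u_0$ be centered on a compact set $K\subset\{x\neq0:\theta(x)\leq\theta_0\}$. In this section and the next one, the constants $C$ and those implied by $O(\cdot)$ depend only on $m$, $p$, $N$, $\theta_0$, $\theta_1$. We write $x=r\omega$, with $\omega\in\sph$, and $s=\ln r$.

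\medskip

\noindent\textbf{The angular factor.} Let $\theta_2=(\theta_0+\theta_1)/2$. For $\omega,\omega'\in\sph$ define
$$
\Lambda(\omega,\omega')=(\omega'-\omega)\cdot e-|\omega'-\omega|\sin\theta_0-c_0, \qquad \mathcal{D}=\{\Lambda\geq0\}.
$$
We choose $c_0>0$ so small that
\begin{equation}\label{reach}
\text{for any $\omega$ with $\theta(\omega)\geq\theta_2$ there is $\omega'$ with } \Lambda(\omega,\omega')\geq c_0.
\end{equation}
To see that this is possible, let $\theta=\theta(\omega)$ and take $\omega'$ on the same meridian, with polar angle $\theta'=(\theta_0+\theta_2-\theta)_+$. Then
$$
\Lambda+c_0=2\sin\frac{\theta-\theta'}{2}\left(\sin\frac{\theta+\theta'}{2}-\sin\theta_0\right),
$$
which has a positive lower bound for $\theta\in[\theta_2,\pi]$.

In $\mathcal{D}$ the angle between $\omega'-\omega$ and $e$ is less than $\pi/2-\theta_0$. By compactness,
\begin{equation}\label{adm}
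\min\{(\omega'-\omega)\cdot z:(\omega,\omega')\in\mathcal{D},\ z\in K\}>0.
\end{equation}
The set $\mathcal{D}$ does not meet the diagonal, so $\Lambda$ is smooth near it. At a critical point of $\Lambda$, the non-zero vector $e-\sin\theta_0\,(\omega'-\omega)/|\omega'-\omega|$ is parallel to both $\omega$ and $\omega'$. This forces $\omega'=-\omega=\pm e$, where $\Lambda\neq0$. Hence $\nabla\Lambda\neq0$ on $\{\Lambda=0\}$, and therefore
\begin{equation}\label{lap}
(\Delta_{\omega}+\Delta_{\omega'})\Lambda^3=3\Lambda\left[2|\nabla\Lambda|^2+\Lambda(\Delta_{\omega}+\Delta_{\omega'})\Lambda\right]\geq-C\Lambda^3 \qquad \text{in } \mathcal{D}.
\end{equation}
Indeed, the bracket is positive near $\{\Lambda=0\}$ and bounded elsewhere. If $N=1$, then $\mathcal{D}=\{(-e,e)\}$ and all angular derivatives below are absent.

\medskip

\noindent\textbf{The radial factors.} Let $\sigma>\sigma_1$. Fix $r_0\geq1$ as in Proposition \ref{prop.bounds}, with $r_0>\rho(T/2)$ and $r_0^{\varepsilon}\geq2/T$, and put $s_0=\ln r_0$. Let $\kappa$ be a fixed smooth non-decreasing function of $s-s_0$ such that
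$$
\kappa(s_0)=0, \qquad \kappa(s)=\frac{7m}{m-1} \quad \text{for } s\geq s_0+1.
$$
Let $\delta_0\in(0,1/32]$ be a constant to be chosen below. We define a smooth positive function $h$ on $[s_0,\infty)$ through its logarithmic derivative. The quotient $h'/h$ equals $-2$ on $[s_0,s_0+1]$ and increases to $2$ on $[s_0+1,s_0+2]$. It equals $2$ on $[s_0+2,s_1-1]$, decreases to $1$ on $[s_1-1,s_1]$, and equals $1$ afterwards. We normalize $h$ by
$$
h(s)=\delta_0r \qquad \text{for } r\geq r_1:=\exp(s_1).
$$
For $s_1$ large we then have, for all $s\geq s_0$,
\begin{equation}\label{h}
h\leq\delta_0r, \qquad |h'|\leq2h, \qquad |h''|\leq Ch, \qquad \frac{m-1}{m}\kappa-2-2\frac{h'}{h}\geq1.
\end{equation}
For $\lambda\in[0,1]$ and $(\omega,\omega')\in\mathcal{D}$ we set
\begin{equation}\label{ell}
\ell=\lambda\,\frac{h(s)}{\rho(t)}\,\Lambda(\omega,\omega')^3, \qquad \psi=\kappa(s)\ell, \qquad x=r\omega, \qquad x'=re^{\ell}\omega'.
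\end{equation}
Note that $h(s_0)\to0$ as $s_1\to\infty$. By \eqref{adm}, we can thus fix $s_1$ so large that
\begin{equation}\label{bdry}
|x'-z|<|x-z| \quad \text{for all } z\in K, \qquad \text{whenever } \ell=0 \text{ or } s=s_0.
\end{equation}

\begin{proposition}\label{prop.two}
There are $\delta_0$ and $\overline{\sigma}$, depending only on $m$, $p$, $N$, $\theta_0$, $\theta_1$, such that for $\sigma>\overline{\sigma}$
$$
u^m(x,t)\leq e^{-\psi}u^m(x',t)
$$
for all $s\geq s_0$, $(\omega,\omega')\in\mathcal{D}$, $\lambda\in[0,1]$ and $T/2\leq t<T$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to an interior contact point.} Fix $T'\in(T/2,T)$ and $k>3\rho(T')$. For $\zeta>0$, let $\widetilde{u}$ be the solution to the equation in \eqref{approx} with initial condition $u_0+\zeta$. It is positive and classical, it is strictly larger than $u_k$ by the strong maximum principle, and it decreases to $u_k$ as $\zeta\to0$.

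For $A\geq1$ we have $g_k(Au)\leq A^mg_k(u)$. Thus $A\widetilde{u}(x,A^{m-1}t)$ is a supersolution and lies above $\widetilde{u}$. Differentiating at $A=1$ gives
\begin{equation}\label{BC}
\widetilde{u}_t\geq-\frac{\widetilde{u}}{(m-1)t}.
\end{equation}
Let $P=u_k^m$ and $Q=\widetilde{u}^m$, regarded as functions on the cylinder $\real\times\sph$, and let
$$
\Phi(s,\omega,\omega',\lambda,t)=e^{-\psi}Q(s+\ell,\omega',t)-P(s,\omega,t).
$$
It suffices to show that $\Phi>0$ for $T/2\leq t\leq T'$, and then to let $\zeta\to0$, $k\to\infty$ and $T'\to T$.

We have $\Phi>0$ wherever $P=0$. This covers the region $r>\rho(t)$, and in particular the time $t=T/2$. If $\lambda=0$, $\Lambda=0$ or $s=s_0$, then $\psi=0$, and $\Phi>0$ by \eqref{bdry} and Lemma \ref{lem.refl}. Assume for contradiction that $\Phi$ vanishes somewhere. At the first such time $t$ there is a point where $\Phi=0$ and
$$
s>s_0, \qquad \Lambda>0, \qquad \lambda>0, \qquad P>0, \qquad r\leq\rho(t).
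$$
All the computations below are made at this point, with $P$ evaluated at $x$ and $Q$ at $x'$. Both functions are classical there.

Put $\delta=\lambda h/\rho$ and $d=\delta\Lambda^2$. By \eqref{h}, $\delta\leq\delta_0$, so $0<\ell=\delta\Lambda^3\leq1/4$. In particular $|x|,|x'|<k$, and the weight in \eqref{approx} is not truncated at these points. The derivatives of $\ell$ in $(s,\omega,\omega')$ satisfy
\begin{equation}\label{sizes}
\ell_s,\ \ell_{ss}=O(\ell), \qquad \nabla\ell=O(d), \qquad \nabla^2\ell=O(\delta\Lambda), \qquad d^2+d\,\delta\Lambda\leq3\delta_0\ell.
\end{equation}

\medskip

\noindent\textbf{Step 2. First order conditions.} Let $W=\kappa Q-Q_s$. Since $\Phi$ has a minimum over $\lambda\in[0,1]$ at some $\lambda>0$, we have $0\geq\lambda\Phi_{\lambda}=-e^{-\psi}W\ell$. Hence
\begin{equation}\label{W}
W\geq0.
\end{equation}
The conditions $\nabla_{\omega'}\Phi=0$ and $\Phi_s=0$ read
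\begin{equation}\label{first}
\nabla_{\omega'}Q=W\nabla_{\omega'}\ell, \qquad e^{\psi}P_s=Q_s-W\ell_s-\kappa'\ell Q.
\end{equation}
Note also that $Q_s=O(W+Q)$.

Since $\ell_t=-\beta\ell/\tau$, the condition $\Phi_t\leq0$ gives $e^{\psi}P_t\geq Q_t+\beta\ell W/\tau$. We divide by $a=mu_k^{m-1}$ and use $\widetilde{u}=e^{\psi/m}u_k$ to obtain
\begin{equation}\label{time}
e^{\psi}\partial_tu_k\geq e^{(m-1)\psi/m}\,\widetilde{u}_t+\frac{\beta\ell W}{a\tau}.
\end{equation}

\medskip

\noindent\textbf{Step 3. Second order conditions.} We give the cylinder its product metric, with Laplacian $\Delta_c=\partial_s^2+\Delta_{\sph}$. Consider the tangent vectors
$$
\mathbf{n}=(1+\ell_s,\nabla_{\omega}\ell) \ \text{ at } x, \qquad \mathbf{n}'=(1,-\nabla_{\omega'}\ell) \ \text{ at } x',
$$
and let $J=|\mathbf{n}|/|\mathbf{n}'|$. By \eqref{sizes},
\begin{equation}\label{J}
J^2=1+O(\ell), \qquad \ln J^2\leq2\ell_s+C\delta_0\ell.
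\end{equation}
Let $E$, $E'$ be tangent vectors at $x$, $x'$ such that $\mathbf{n}\cdot E=\mathbf{n}'\cdot E'$. We move $(s,\omega)$ along the geodesic with velocity $E$, and $\omega'$ along the geodesic whose velocity is the angular part of $E'$. Dots denote derivatives along this motion. The relation between $E$ and $E'$ says exactly that the point $(s+\ell,\omega')$ has velocity $E'$. Its acceleration is $\ddot{\ell}\,\partial_s$. Therefore $\ddot{\Phi}\geq0$ reads
\begin{equation}\label{second}
e^{\psi}\nabla^2P(E,E)\leq\nabla^2Q(E',E')-W\ddot{\ell}-2\dot{\psi}\,\nabla Q\cdot E'+\left(\dot{\psi}^2-2\kappa'\dot{s}\dot{\ell}-\kappa''\dot{s}^2\ell\right)Q.
\end{equation}

Choose orthonormal bases $(E_i)$ at $x$ and $(F_i)$ at $x'$, with $E_1=\mathbf{n}/|\mathbf{n}|$ and $F_1=\mathbf{n}'/|\mathbf{n}'|$. We apply \eqref{second} to the following pairs, using \eqref{sizes} and \eqref{first}.

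$\bullet$ The pair $(E_1,JF_1)$. Both vectors equal $\partial_s+O(d)$. Thus $\dot{\ell}$, $\dot{\psi}$ and $\ddot{\ell}$ are $O(\ell)$, while $\nabla Q\cdot E'=O(W+Q)$. All the terms after the first one on the right of \eqref{second} are $O(\ell)(W+Q)$.

$\bullet$ The pairs $(E_i,\pm JF_i)$, $2\leq i\leq N$. The $s$-components of these vectors are $O(d)$. Thus $\dot{s}$, $\dot{\ell}$ and $\dot{\psi}$ are $O(d)$, and $\nabla Q\cdot E'=O(d)(W+Q)$. The last two terms of \eqref{second} are again $O(\ell)(W+Q)$. We average over the two signs, which removes from $\ddot{\ell}$ the mixed derivatives between $(s,\omega)$ and $\omega'$. The angular parts of $(E_i)_{i\geq2}$ and of $(JF_i)_{i\geq2}$ are orthonormal frames of the spheres up to errors $O(d)$. By \eqref{lap} and \eqref{sizes}, the sum over $i\geq2$ of the averaged values of $\ddot{\ell}$ is
$$
(\Delta_{\omega}+\Delta_{\omega'})\ell+O(d\,\delta\Lambda)\geq-C\ell.
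$$

Adding these inequalities and using \eqref{W}, we get
$$
e^{\psi}\Delta_cP\leq J^2\Delta_cQ+C\ell(W+Q).
$$
The Euclidean Laplacian is $r^{-2}(\Delta_c+(N-2)\partial_s)$. By \eqref{first} and \eqref{J}, $e^{\psi}P_s=J^2Q_s+O(\ell)(W+Q)$. Consequently
\begin{equation}\label{space}
e^{\psi}\Delta P\leq\Gamma\Delta Q+\frac{C\ell}{r^2}(W+Q), \qquad \Gamma=J^2e^{2\ell}.
\end{equation}

\medskip

\noindent\textbf{Step 4. End of the proof.} We insert the equations satisfied by $u_k$ and $\widetilde{u}$ into \eqref{space} and combine with \eqref{time}:
\begin{equation}\label{key}
\left(e^{(m-1)\psi/m}-\Gamma\right)\widetilde{u}_t+\ell W\left(\frac{\beta}{a\tau}-\frac{C}{r^2}\right)+r^{\sigma}\left(\Gamma e^{\sigma\ell}g_k(\widetilde{u})-e^{\psi}g_k(u_k)\right)\leq\frac{C\ell Q}{r^2}.
\end{equation}
We bound the three terms on the left from below. By \eqref{h} and \eqref{J},
$$
\frac{m-1}{m}\psi-\ln\Gamma\geq(1-C\delta_0)\ell.
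$$
We fix $\delta_0$ so that this is non-negative. The coefficient of $\widetilde{u}_t$ then lies in $[0,C\ell]$. By \eqref{BC} and $\widetilde{u}\leq Cu_k$, the first term is at least $-C\ell u_k/t$.

By \eqref{b1} and $r\geq r_0$, we have $a\tau/r^2\leq C\sigma^{-2}$, whereas $\beta\geq1/\sigma$. The second term is thus non-negative for $\sigma$ large.

Since $g_k$ is non-decreasing and $\widetilde{u}\geq u_k$, the third term is at least $(\sigma-C)\ell r^{\sigma}g_k(u_k)$ for $\sigma\geq C$.

Dividing \eqref{key} by $\ell u_k$, we arrive at
\begin{equation}\label{contra}
(\sigma-C)\,r^{\sigma}\min\{u_k^{p-1},k\}\leq C\left(\frac{1}{t}+\frac{u_k^{m-1}}{r^2}\right).
\end{equation}
By \eqref{b2}, $u_k\leq r^{\gamma}$. In view of \eqref{ident} and $r\geq1$, this gives $r^{\sigma}\min\{u_k^{p-1},k\}\geq r^{\varepsilon}$ and $u_k^{m-1}/r^2\leq r^{\varepsilon}$. Moreover $1/t\leq2/T\leq r^{\varepsilon}$. Hence \eqref{contra} implies $\sigma\leq C$, which is false for $\sigma$ large.
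\end{proof}

\section{Confinement of the support. Proof of Theorem \ref{th.cone}}

\begin{proof}[Proof of Theorem \ref{th.cone}]
Let $\sigma>\overline{\sigma}$ and $\Omega=\{x:|x|>r_1,\ \theta(x)>\theta_2\}$.

\medskip

\noindent\textbf{Step 1. The interface lags in $\Omega$.} Suppose that $x=r\omega\in\overline{\Omega}$ and $u(x,t)>0$. Then $t>T/2$, since $r>\rho(T/2)$. We apply Proposition \ref{prop.two} with $\lambda=1$ and with $\omega'$ given by \eqref{reach}. It gives $u(x',t)>0$, whence $re^{\ell}\leq\rho(t)$ by \eqref{rho}. As $h=\delta_0r$ here, the ratio $y=r/\rho(t)$ satisfies
$$
y\exp(\delta_0c_0^3\,y)\leq1.
$$
Thus $y\leq y_0$, for a constant $y_0<1$ that is \emph{independent of $\sigma$}. Since $\tau r^{\varepsilon}=Zy^{\varepsilon}$, we have proved that
\begin{equation}\label{lag}
\tau r^{\varepsilon}\leq\frac{z_1}{2} \quad \text{wherever } u>0 \text{ in } \overline{\Omega}, \qquad z_1=2Zy_0^{\varepsilon}.
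\end{equation}
Here $\varepsilon$ grows linearly with $\sigma$ and $Z$ is bounded by \eqref{Z}. Therefore $z_1$ is exponentially small as $\sigma\to\infty$.

\medskip

\noindent\textbf{Step 2. A barrier supported near the cone.} Let $G(x)=G_1(\omega)+G_2(r/r_1)$, where $G_1$, $G_2$ are fixed smooth functions with values in $[0,1]$. We take $G_1=1$ near $\{\theta\leq\theta_2\}$ and $G_1=0$ on $\{\theta\geq\theta_1\}$. We take $G_2=1$ on $[0,3/2]$ and $G_2=0$ on $[2,\infty)$. Define
$$
w(x,t)=2r^{2+\varepsilon}\left(G(x)-\frac{\tau r^{\varepsilon}}{z_1}\right).
$$
Where $w>0$ we have $\tau r^{\varepsilon}/z_1\leq2$, and so
$$
w\leq4r^{2+\varepsilon}, \qquad |\nabla w|\leq C\sigma r^{1+\varepsilon}, \qquad |\Delta w|\leq C\sigma^2r^{\varepsilon}.
$$
Since $\sigma+(2+\varepsilon)\nu=2+2\varepsilon$, it follows that in $\{w>0\}$
$$
\mathcal{P}w\geq r^{2+2\varepsilon}\left(\frac{2}{z_1}-C\sigma^2\right)>0,
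$$
provided that $\sigma>\sigma_2$, with $\sigma_2$ depending only on $m$, $p$, $N$, $\theta_0$, $\theta_1$. Hence $w_+$ is the pressure of a supersolution in $\Omega\times(0,T)$.

At $t=0$ we have $v=0$ in $\Omega$. Near $\partial\Omega$ we have $G\geq1$. At the points of $\overline{\Omega}$ near $\partial\Omega$ where $u>0$, \eqref{lag} and \eqref{b2} thus give $w\geq r^{2+\varepsilon}\geq v$. By comparison, $v\leq w_+$ in $\Omega\times[0,T)$. Since $G=0$ for $r\geq2r_1$ and $\theta\geq\theta_1$, the theorem holds with $r_*=2r_1$. The boundedness outside the cone follows from Theorem \ref{th.inf}.
\end{proof}

\section{Instability of the radial profiles. Proof of Theorem \ref{th.unst}}\label{sec.unst}

The notation in this section is independent of that in Sections \ref{sec.inf} and \ref{sec.two}. Let $f$ be as in Theorem \ref{th.unst}. On $(0,\xi_0)$ we define
$$
F=\frac{m}{m-1}f^{m-1}, \qquad a=mf^{m-1}, \qquad b=p\xi^{\sigma}f^{p-1}, \qquad Y=\alpha f-\beta\xi f',
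$$
$$
c_*=\alpha+N\beta+1=m\alpha+(N-2)\beta, \qquad J=c_*(f^m)'+\beta\xi^{\sigma+1}f^p.
$$
The function $Y$ is the profile of the time derivative of \eqref{SS}. Using $aY=m\alpha f^m-\beta\xi(f^m)'$, Eq. \eqref{ODE} and $(m-p)\alpha=(\sigma+2)\beta$, direct differentiation gives
\begin{equation}\label{YJ}
(aY)'+\beta\xi Y=J, \qquad J'+\frac{N-1}{\xi}J=(c_*-b)Y.
\end{equation}
The second estimate in the next lemma corresponds to the invariant region in \cite[Proposition 5.1, Step 1]{IS}.

\begin{lemma}\label{lem.prof}
On $(0,\xi_0)$ we have $Y>0$ and $(N-1)a\leq\xi^2/2$. Moreover, $aY=O(\xi^2)$ as $\xi\to0$.
\end{lemma}

\begin{proof}
At any point where $Y\leq0$ we have $f'>0$, hence $J>0$ and $(aY)'>0$. If $Y(\xi_*)\leq0$, then $aY$ is negative and increasing on $(0,\xi_*)$. This is impossible, since $aY\to0$ as $\xi\to0$. So $Y>0$.

Integrating \eqref{ODE} and dropping the reaction term, we get
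$$
\xi^{N-1}f(\xi)\left(F'(\xi)+\beta\xi\right)\leq(\alpha+N\beta)\int_0^{\xi}z^{N-1}f(z)\,dz.
$$
Let $0\leq\vartheta<2$. It follows that
\begin{equation}\label{record}
F(z)\leq F(\xi)\left(\frac{z}{\xi}\right)^{\vartheta} \ \text{on } (0,\xi) \quad \Longrightarrow \quad F'(\xi)\leq k_{\vartheta}\xi, \qquad k_{\vartheta}=\frac{1+\beta(2-\vartheta)}{N(m-1)+\vartheta}.
\end{equation}
Fix $\xi_*\in(0,\xi_0)$. For $k>k_0$, the function $F-k\xi^2/2$ cannot have a positive maximum on $[0,\xi_*]$. Indeed, at a maximum point \eqref{record} would apply with $\vartheta=0$, while $F'\geq k\xi$. Hence $F\leq k_0\xi^2/2$.

For $0<\vartheta<2$, the function $\xi^{-\vartheta}F$ therefore attains its maximum over $(0,\xi_*]$ at some point $\xi$. There $\vartheta F/\xi\leq F'\leq k_{\vartheta}\xi$, which implies $F(\xi_*)\leq k_{\vartheta}\xi_*^2/\vartheta$. Letting $\vartheta\to2$ gives
$$
a=(m-1)F\leq\frac{m-1}{2(N(m-1)+2)}\,\xi^2,
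$$
and the second claim follows. Finally, $Y>0$ and \eqref{ODE} give $(\xi^{N-1}(f^m)')'\geq-C\xi^{N-1}$. Thus $(f^m)'\geq-C\xi$ and $aY\leq C\xi^2$.
\end{proof}

For non-negative coefficients $\hat{a}$, $\hat{b}$ we define
$$
\mathcal{L}[\hat{a},\hat{b}]\Psi=\hat{a}\left(\Psi''+\frac{N-1}{\xi}\Psi'-\frac{N-1}{\xi^2}\Psi\right)-\beta\xi\Psi'+(\hat{b}-\alpha-N\beta)\Psi.
$$
The operator $\mathcal{L}=\mathcal{L}[a,b]$ is the adjoint of the linearization at $f$, restricted to the first spherical harmonic.

\begin{lemma}\label{lem.test}
There are $0<\xi_1<\xi_2<\xi_0$, $\delta_1>0$ and $\Psi\in C^1\cap W^{2,1}_{\rm loc}([0,\infty))$ with the following properties. The function $\Psi$ vanishes on $[0,\xi_1]$, is positive on $(\xi_1,\infty)$, and $\xi^{N-1}\Psi$ is integrable. Moreover, $\mathcal{L}[\hat{a},\hat{b}]\Psi\geq\Psi/8$ almost everywhere, for all $\hat{a},\hat{b}\geq0$ such that $|\hat{a}-a|+|\hat{b}-b|\leq\delta_1$ on $[\xi_1,\xi_2]$.
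\end{lemma}

\begin{proof}
\textbf{Step 1. An explicit adjoint function.} Let $E(\xi)=\exp\int_{\xi_0/2}^{\xi}\beta z/a(z)\,dz$ and $\varphi_0=aYE>0$. By \eqref{YJ} we have $\varphi_0'=EJ$, and then, by Lemma \ref{lem.prof},
\begin{equation}\label{phi0}
\mathcal{L}\varphi_0=\left(1-\frac{(N-1)a}{\xi^2}\right)\varphi_0\geq\frac{\varphi_0}{2}.
\end{equation}
As $\xi\to\xi_0$, \eqref{typeI} gives $aY\sim\beta^2\xi_0^2f$ and $J=O(f^p)$. Thus
$$
\frac{\varphi_0'}{\varphi_0}=\frac{J}{aY}=O\left((\xi_0-\xi)^{-(1-p)/(m-1)}\right),
$$
which is integrable because $m+p>2$. So $\varphi_0$ is bounded near $\xi_0$.

\medskip

\noindent\textbf{Step 2. A regular eigenvalue problem.} We write $\mathcal{L}\varphi=(a/\varpi)(\varpi\varphi')'+V\varphi$, where $\varpi=\xi^{N-1}/E$ and $V$ is continuous on $(0,\xi_0)$. Let $j=N+(\alpha+1)/\beta$. Let $\lambda_1$ be the largest eigenvalue of $\mathcal{L}$ on $[\xi_1,\xi_2]$ with boundary conditions $\varphi(\xi_1)=0$ and $\xi_2\varphi'(\xi_2)=-j\varphi(\xi_2)$. Then
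$$
\lambda_1=\max_{\varphi(\xi_1)=0}\frac{\int_{\xi_1}^{\xi_2}\varpi\left(V\varphi^2/a-\varphi'^2\right)-j\xi_2^{-1}(\varpi\varphi^2)(\xi_2)}{\int_{\xi_1}^{\xi_2}\varpi\varphi^2/a}.
$$
We test with $\chi\varphi_0$, where $\chi=\min\{1,\xi/\xi_1-1\}$. Integration by parts and \eqref{phi0} give
$$
\left(\lambda_1-\frac12\right)\int_{\xi_1}^{\xi_2}\frac{\varpi}{a}\chi^2\varphi_0^2\geq-\frac{1}{\xi_1^2}\int_{\xi_1}^{2\xi_1}\varpi\varphi_0^2-\left[\xi^{N-1}\varphi_0\left(J+\frac{j\,aY}{\xi}\right)\right]_{\xi=\xi_2}.
$$
Near the origin, $\varpi\varphi_0^2=\xi^{N-1}(aY)^2E=O(\xi^{N+3})$. Together with Step 1, this shows that the right-hand side tends to zero as $\xi_1\to0$ and $\xi_2\to\xi_0$. The integral on the left stays bounded below by a positive constant. We can thus fix $\xi_1$, $\xi_2$ such that $\lambda_1\geq1/4$. Let $\varphi$ be the corresponding eigenfunction, which is positive on $(\xi_1,\xi_2]$.

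\medskip

\noindent\textbf{Step 3. Perturbing the coefficients.} For a small $\eta>0$, let $\Psi=\varphi^{1+\eta}$ on $[\xi_1,\xi_2]$. Then
$$
\mathcal{L}\Psi=\left((1+\eta)\lambda_1-\eta V\right)\Psi+\eta(1+\eta)a\varphi^{\eta-1}\varphi'^2\geq\frac{\Psi}{5}+c\varphi^{\eta-1}\varphi'^2.
$$
Since $\varphi^2+\varphi'^2$ has a positive lower bound, we also have $|\Psi'|+|\Psi''|\leq C(\Psi+\varphi^{\eta-1}\varphi'^2)$. The required inequality follows on $[\xi_1,\xi_2]$ for $\delta_1$ small.

We extend $\Psi$ by zero for $\xi<\xi_1$, and by $\Psi(\xi_2)(\xi_2/\xi)^{i}$ for $\xi>\xi_2$, where $i=(1+\eta)j>N$. The extension is of class $C^1$. For $\xi>\xi_2$,
$$
\mathcal{L}[\hat{a},\hat{b}]\Psi=\left[\frac{(i+1)(i+1-N)}{\xi^2}\,\hat{a}+\beta i+\hat{b}-\alpha-N\beta\right]\Psi\geq\Psi.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.unst}]
Let $U(y,s)=\tau^{\alpha}u(x,t)$, where $y=\tau^{\beta}x$ and $s=-\ln\tau$. Then
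$$
U_s=\Delta U^m+\beta y\cdot\nabla U-\alpha U+|y|^{\sigma}U^p.
$$
Assume for contradiction that $|U(y,s)-f(|y|)|\leq\delta$ for all $y$ and all $s\geq s_0$, where $\delta$ is small depending only on $f$. Let $U^*$ be the reflection of $U$ across $\{y\cdot e=0\}$. By Lemma \ref{lem.refl}, $U\geq U^*$ in $H=\{y\cdot e>0\}$. Consider
$$
I(s)=\int_{\real^N}U\,\Psi(|y|)\cos\theta(y)\,dy=\int_H(U-U^*)\Psi(|y|)\cos\theta(y)\,dy\geq0.
$$
This function is bounded for $s\geq s_0$, because $U$ is bounded and $\Psi(|y|)$ is integrable.

Write $U^m-(U^*)^m=\hat{a}(U-U^*)$ and $|y|^{\sigma}(U^p-(U^*)^p)=\hat{b}(U-U^*)$, with $\hat{a},\hat{b}\geq0$. For $\delta$ small, these coefficients can be taken to satisfy $|\hat{a}-a|+|\hat{b}-b|\leq\delta_1$ on $\{\xi_1\leq|y|\leq\xi_2\}$. The weak formulation and Lemma \ref{lem.test} give
$$
I'(s)=\int_H(U-U^*)\,\mathcal{L}[\hat{a},\hat{b}]\Psi\,\cos\theta\,dy\geq\frac{I(s)}{8}.
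$$
Since $I$ is bounded, $I(s_0)=0$.

Let $t_0$ be the time corresponding to $s_0$. Then $u(re,t_0)=u(-re,t_0)$ for all $r>\xi_1(T-t_0)^{-\beta}$. Let $K$ be the set on which $u_0$ is centered, and fix $0<h<\min_{z\in K}z\cdot e$. For these values of $r$, Lemma \ref{lem.refl} gives
$$
u(re,t_0)=u(-re,t_0)\leq u((r+2h)e,t_0).
$$
Iterating and using the compact support, we find that $u(re,t_0)=0$ for all such $r$. This contradicts $U(\xi_2e,s_0)\geq f(\xi_2)-\delta>0$.
\end{proof}

\section{Non-existence when $m+p<2$}\label{sec.non}

\begin{proof}[Proof of Theorem \ref{th.non}]
The condition $m+p<2$ means that $q>1$. Assume that $u\not\equiv0$. By continuity, $u(x_0,t_0)>0$ for some $x_0\neq0$ and $t_0\in(0,T)$. For small $\eta$, let $x_j=(1+\eta/2)^jx_0$. By Lemma \ref{lem.spread}, positivity passes from $x_j$ to $x_{j+1}$ in a time $C_0\eta^q|x_j|^{-\varepsilon}$. The sum of these times is
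$$
\frac{C_0\eta^q|x_0|^{-\varepsilon}}{1-(1+\eta/2)^{-\varepsilon}}=O(\eta^{q-1}) \qquad \text{as } \eta\to0.
$$
We can thus fix $\eta$ and $t_1<T$ such that $u(x_j,t_1)>0$ for all $j$.

Take $t_1$ as the initial time and apply \eqref{scale} with $r=|x_j|$. The rescaled solution is initially positive at a point of the unit sphere, and it exists for a time $|x_j|^{\varepsilon}(T-t_1)$, which tends to infinity. By Lemma \ref{lem.spread}, after a fixed time its pressure lies above a fixed paraboloid centered at that point. From then on it lies above a fixed Barenblatt solution of the porous medium equation, whose support eventually covers the origin. Undoing the scaling, we find $t_*,c>0$ independent of $j$ such that
$$
v\left(0,t_1+t_*|x_j|^{-\varepsilon}\right)\geq c|x_j|^{2+\varepsilon}
$$
for all large $j$. This contradicts the continuity of $u$ at $(0,t_1)$.
\end{proof}

\section*{Final comments and extensions}

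\noindent\textbf{1. The pattern inside the cone.} We have shown that the blow-up pattern of off-center data is not radial, but we have not identified it. It is natural to expect convergence to a non-radial self-similar solution supported in the cone. Our proofs do not give such a convergence.

\medskip

\noindent\textbf{2. The opening of the cone.} For $N\geq2$ and fixed $\sigma$, the angle $\theta_1$ cannot be arbitrarily small. Indeed, Step 3 in Section \ref{sec.rates} shows that the support contains balls $B(x_0,\eta|x_0|)$ with $\eta$ fixed and $|x_0|\to\infty$. Some dependence of $\sigma_2$ on the angles is therefore unavoidable. Lemma \ref{lem.spread} suggests that the optimal value of $\theta_1-\theta_0$ is of order $1/\sigma$. We have not tracked the constants well enough to prove this.

\medskip

\noindent\textbf{3. The range $1\leq p<m$.} Inequality \eqref{key} uses only that the reaction is non-decreasing in $u$. The assumption $p<1$ enters through Lemma \ref{lem.spread}, which yields the a priori bounds, and through the last step \eqref{contra}. We expect an analogue of Theorem \ref{th.cone} in the range studied in \cite{FIS}, but it would require substitutes for both.

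\end{document}
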